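\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BKP}{\mathrm{BKP}}

\begin{document}

\title{The permutation entropy rate equals the metric entropy rate for analytic flows, but not for all analytic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amig\'o, Kennel and Kocarev showed that the permutation and metric entropy rates of an ergodic map agree if the observations are quantized first and the quantization is refined last. They conjectured that for natural systems no quantization is needed, as is the case for piecewise monotone interval maps. We prove this for real-analytic differential equations in any dimension. For every compactly supported invariant measure, every analytic observable and every sampling period $\tau$, the permutation entropy rate of the unquantized samples exists and equals $\tau$ times the metric entropy rate of the continuous-time signal. No ergodicity, hyperbolicity or genericity is assumed. In particular, the ordinal patterns of the first Lorenz coordinate give the Kolmogorov--Sinai entropy of the Lorenz flow. Both analyticity and continuous time are needed: the equality fails for a $C^\infty$ observable of a linear flow, and for a trigonometric observable of an analytic diffeomorphism of the four-torus.
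\end{abstract}

\section{Introduction}

The metric entropy rate of a source is defined through partitions of its state space, and a good partition is rarely known. Bandt and Pompe \cite{BP} proposed to let the data supply one. Given real observations $X_0,\dots,X_{L-1}$, one keeps only the permutation $\Pi_L$ that sorts them and studies the growth of its Shannon entropy $H(\Pi_L)$.

There are two ways of passing to a rate. Bandt, Keller and Pompe (BKP) \cite{BKP} use the observations as they are:
\begin{equation}\label{bkp}
h^{*\BKP}=\lim_{L\to\infty}\frac1L H(\Pi_L).
\end{equation}
They proved that, for piecewise monotone interval maps, this limit is the Kolmogorov--Sinai entropy. Amig\'o, Kennel and Kocarev \cite{AKK} first quantize at a resolution $\Delta$, form the permutation $\Pi_L^\Delta$ of the quantized values, and set
\begin{equation}\label{akk}
h^{*}=\lim_{\Delta\to0}\lim_{L\to\infty}\frac1L H(\Pi_L^\Delta).
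\end{equation}
Their main theorem identifies $h^*$ with the metric entropy rate for ergodic maps in any dimension. Since (\ref{bkp}) is (\ref{akk}) with the limits exchanged, they asked when the exchange is legitimate. In Sect.~6 of \cite{AKK} they conjectured that it is so for the non-pathological systems met in Nature.

Later work removed ergodicity from the theory of $h^*$ \cite{HN,Amigo}. For the unquantized patterns, Keller and Sinn \cite{KS} and Antoniouk, Keller and Maksymenko \cite{AKM} obtained the metric entropy as a lower bound in great generality. The upper bound is the difficult one. Gutjahr and Keller \cite{GK19} proved it for interval maps with a countable monotonicity partition of finite entropy, and their survey \cite{GK20} leaves the general case open. Recently Maga and Szepessy \cite{MS} showed that the limit (\ref{bkp}) fails to exist for a generic continuous interval map preserving Lebesgue measure. The positive results just listed rely on monotonicity in one dimension, so they do not reach a time series sampled from a chaotic differential equation.

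We prove the conjecture for all real-analytic differential equations and all their compactly supported invariant measures. If an analytic observable $\phi$ of an analytic flow $\Phi$ is sampled with any period $\tau>0$, then
\[
h^{*\BKP}=h^*=\tau\,h_\mu(\Phi,\phi),
\]
where $h_\mu(\Phi,\phi)$ is the metric entropy rate of the continuous-time signal. The measure may be singular and may have zero Lyapunov exponents. There is no exceptional set of observables or of sampling periods. We also show that the corresponding statement for analytic maps is false.

Section 2 fixes the notation. Section 3 shows that sampling an analytic signal loses no entropy (Theorem 1). Section 4 contains the main result (Theorem 2), Sect.~5 the counterexamples (Theorem 3), and Sect.~6 some applications and open points. The lemmas and the counterexamples are proved in three appendices.

\section{Theoretical framework}

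\subsection{Flows and sampled sources}

Let $v$ be a real-analytic vector field on an open set $U\subset\R^d$, with local flow $\Phi^t$. Let $\mu$ be a Borel probability measure with compact support $K\subset U$, invariant under $\Phi^t$ for all $t\in\R$. This includes analytic flows on compact analytic manifolds: embed the manifold analytically and extend everything by a tubular retraction.

An \emph{observable} is a real-analytic map $\phi:U\to\R^p$. The \emph{signal} of a state $x$ is the function $t\mapsto\phi(\Phi^tx)$. Fix $\tau>0$ and put
\[
f=\Phi^\tau,\qquad X_k=\phi\circ f^k .
\]
For $p=1$, $\Pi_L$ is the permutation that sorts $X_0,\dots,X_{L-1}$, with equal values listed in order of time. It carries the same information as the rank word of \cite{AKK}. It is a function of the array
\[
\Sigma_L=\bigl(\operatorname{sign}(X_j-X_i)\bigr)_{0\le i<j<L}\,,
\]
whose entries lie in $\{-1,0,1\}$. For $p>1$ we follow \cite{KS} and let $\Pi_L$ and $\Sigma_L$ be the lists of these objects for the $p$ components. Replacing each component of $X_k$ by its integer part in units of $\Delta$ gives $\Pi_L^\Delta$. The rates (\ref{bkp}) and (\ref{akk}) are computed with respect to $\mu$. These definitions also make sense for any measure-preserving map $f$ and bounded observable $\phi$.

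\subsection{Entropy rates of factors}

Logarithms are natural. For a finite partition $\beta$, write $\beta_0^{L-1}=\bigvee_{k<L}f^{-k}\beta$. For $f$-invariant sigma-algebras $\cB$ and $\cC$, let $h(\cB)$ be the entropy of $f$ on the factor $\cB$, and let
\[
h(\cB\,|\,\cC)=\sup_{\beta\subset\cB}\ \lim_{L\to\infty}\frac1L H(\beta_0^{L-1}\,|\,\cC).
\]
These numbers are finite, because $f$ is Lipschitz on $K$. The relative entropy does not increase when $\cC$ grows, and it obeys the Abramov--Rokhlin formula \cite{AR}
\begin{equation}\label{ar}
h(\cB\vee\cC)=h(\cC)+h(\cB\,|\,\cC).
\end{equation}
We also use the following standard fact \cite{Walters}.

\medskip
(D) \emph{Given a Borel probability on a compact metric space and a finite Borel partition $\beta$, the supremum of $H(\beta\,|\,\eta)$ over finite Borel partitions $\eta$ of diameter at most $r$ tends to $0$ with $r$.}
\medskip

Two factors will matter, that of the samples and that of the signal:
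\[
\cA=\sigma(X_k:k\in\Z),\qquad \cS=\sigma(\phi\circ\Phi^t:t\in\R).
\]
We write $h_\mu(\Phi,\phi)$ for the entropy of $\Phi^1$ on $\cS$. Abramov's formula for flows \cite{Abramov} gives $h(\cS)=\tau h_\mu(\Phi,\phi)$.

The next relation is known \cite{BKP,AKK,KS,HN,Amigo} and needs no smoothness:
\begin{equation}\label{lower}
h^*=h(\cA)\le\liminf_{L\to\infty}\frac1LH(\Pi_L).
\end{equation}
We recall the argument. Let $\alpha_\Delta$ be the partition by the quantized value of $\phi$, with at most $q$ values per component. Both $\Pi_L$ and $\Pi_L^\Delta$ sort the quantized words, and there are at most $(L+1)^q$ sorted words. Given either of them, $(\alpha_\Delta)_0^{L-1}$ therefore has entropy at most $pq\log(L+1)$. Moreover, $\Pi_L^\Delta$ is determined by $(\alpha_\Delta)_0^{L-1}$. Hence
\[
\lim_{L\to\infty} \frac1LH(\Pi_L^\Delta)=h_\mu(f,\alpha_\Delta)\le\liminf_{L\to\infty}\frac1LH(\Pi_L).
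\]
Finally, (D) applied on $\phi(K)$ shows that $h_\mu(f,\alpha_\Delta)\to h(\cA)$ as $\Delta\to0$.

\section{Sampling and the metric entropy rate of analytic signals}

In the two lemmas of this section $\phi$ is scalar. For $x,y\in K$, consider the difference of their signals,
\[
D(t)=\phi(\Phi^tx)-\phi(\Phi^ty).
\]

\begin{lem}\label{ode}
For every sufficiently large $N$ there are Lipschitz functions $a_0,\dots,a_{N-1}$ on $K\times K$ such that, for all $x,y\in K$ and $t\in\R$,
\begin{equation}\label{linode}
D^{(N)}(t)=\sum_{j<N}a_j(\Phi^tx,\Phi^ty)\,D^{(j)}(t).
\end{equation}
\end{lem}

Thus the difference of two signals obeys a linear equation with bounded coefficients, however near or far the two states are. The proof is an ascending chain argument of a kind familiar from observability theory \cite{GaKu} and from the study of oscillation of trajectories \cite{NY}.

Fix such an $N$. Let $\mathcal L$ be differentiation along $v$, and put
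\[
J=(\phi,\mathcal L\phi,\dots,\mathcal L^{N-1}\phi),\qquad Z_k=J\circ f^k .
\]
Then $X_k$ is the first coordinate of $Z_k$. We use the maximum norm on $\R^N$. Write (\ref{linode}) as a first-order system, and let $M(x,y)$ be its solution matrix from time $0$ to time $\tau$. Then
\begin{equation}\label{cocycle}
J(fx)-J(fy)=M(x,y)\bigl(J(x)-J(y)\bigr).
\end{equation}
By Gronwall's inequality there is $\Lambda\ge2$ such that, on $K\times K$,
\begin{equation}\label{lambda}
\|M^{\pm1}\|\le\Lambda,\qquad
\|M(x,y)-M(x',y')\|\le\Lambda\max(|x-x'|,|y-y'|).
\end{equation}

\begin{lem}\label{small}
There are $s_0>0$ and $C$ with the following properties.

(i) If $D$ has $N$ distinct zeros in $[0,s_0]$, then $D\equiv0$.

(ii) For every integer $k$ and every $0<\varepsilon<1/3$,
\[
\mu\{\,|X_k-X_0|<\varepsilon\,|Z_k-Z_0|\,\}\le C\varepsilon^{1/N}.
\]
\end{lem}

Part (ii) allows two samples to be extremely close, but says that this seldom happens unless the corresponding vectors $Z_k$ are comparably close. The bound does not depend on the lag $k$. It comes from averaging over the time at which the sampling starts, so it uses the invariance of $\mu$ under the whole flow. Both lemmas are proved in Appendix A. They yield our first result.

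\begin{thm}\label{sampling}
For every analytic observable and every $\tau>0$, the samples carry all the entropy of the signal: $h(\cA)=\tau h_\mu(\Phi,\phi)$.
\end{thm}

\begin{proof}
Since $\cA\subset\cS$, we must show that $h(\cS)\le h(\cA)$. Choose $N$ and $s_0$ valid for all components of $\phi$. Put $\cA_t=\Phi^{-t}\cA$, which is again $f$-invariant.

Let $0<s\le s_0/N$. By Lemma \ref{small}(i), two states with the same values $\phi(\Phi^{js}x)$, $0\le j<N$, have the same signal. As $K$ is compact, each $\phi\circ\Phi^t$ is a continuous function of these values. So $\cS=\bigvee_{j<N}\cA_{js}$, and (\ref{ar}) gives
\[
h(\cS)\le h(\cA)+\sum_{j=1}^{N-1}h(\cA_{js}\,|\,\cA).
\]
It remains to see that $h(\cA_t\,|\,\cA)\to0$ as $t\to0$.

Given $\varepsilon>0$, take a finite partition $\alpha\subset\cA$ with $h_\mu(f,\alpha)>h(\cA)-\varepsilon$. Let $\cB_t\subset\cA_t$ be the $f$-invariant sigma-algebra generated by $\Phi^{-t}\alpha$. Because $\Phi^t$ preserves $\mu$ and commutes with $f$,
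\[
h(\cA_t\,|\,\cB_t)=h(\cA)-h_\mu(f,\alpha)<\varepsilon .
\]
Using (\ref{ar}) again,
\[
h(\cA_t\,|\,\cA)=h(\cB_t\,|\,\cA)+h(\cA_t\,|\,\cB_t\vee\cA)\le H(\Phi^{-t}\alpha\,|\,\alpha)+\varepsilon .
\]
The first term on the right tends to $0$ with $t$, since the flow is continuous in measure.
\end{proof}

\section{Permutations and the metric entropy of analytic flows}

We describe the ordinal pattern in two stages. The first stage locates the orbit with an accuracy that improves with $L$. Let
\[
d_m(x,y)=\max_{0\le k<m}|f^kx-f^ky| .
\]

\begin{lem}\label{fine}
Let $m_L\to\infty$ and $0<r_L<1$, with $\log(1/r_L)=o(m_L)$. There are finite Borel partitions $\xi_L$ of $K$ whose atoms have $d_{m_L}$-diameter at most $r_L$ and for which
\[
H(\xi_L)\le m_L\,h_\mu(f)+o(m_L).
\]
\end{lem}

This is a consequence of a theorem of Ben Ovadia and Rodriguez Hertz \cite{BR}. It does not yet determine the pattern, because an orbit may return to within distances far smaller than $r_L$. The second stage orders these close returns, and it is the central step of the paper.

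\begin{lem}\label{key}
Let $\phi$ be scalar and let $\Lambda\ge2$ satisfy (\ref{lambda}). Put
\[
\ell=\lceil L^{2/3}\rceil,\qquad b=\lceil L^{1/2}\rceil .
\]
If the atoms of a finite Borel partition $\xi$ of $K$ have $d_{L+b}$-diameter at most $\Lambda^{-5\ell}$, then
\[
H(\Sigma_L\,|\,\xi)=O(L^{5/6}\log L),
\]
with a constant independent of $\xi$.
\end{lem}

The idea is that (\ref{cocycle}) propagates differences linearly. Once $\xi$ is known, all the differences $Z_j-Z_i$ can be computed, with a small \emph{relative} error, as linear functions of only $O(L^{5/6})$ of them. By Lemma \ref{small}(ii), a small relative error hardly ever changes a sign. Linear forms in so few variables have few sign vectors. The proofs of Lemmas \ref{fine} and \ref{key} are in Appendix B.

\begin{thm}\label{main}
Let $\Phi$ be a real-analytic flow, $\mu$ a compactly supported invariant probability measure, $\phi$ a real-analytic observable and $\tau>0$. Then the limit (\ref{bkp}) exists, and
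\[
h^{*\BKP}=h^*=\tau\,h_\mu(\Phi,\phi).
\]
\end{thm}

\begin{proof}
By (\ref{lower}) and Theorem \ref{sampling}, $h^*=h(\cA)=\tau h_\mu(\Phi,\phi)$. We compare $H(\Pi_L)/L$ with $h(\cA)$ from both sides.

(a) $\liminf H(\Pi_L)/L\ge h(\cA)$. This is part of (\ref{lower}).

(b) $\limsup H(\Pi_L)/L\le h(\cA)$. It suffices to prove this with $\Sigma_L$ in place of $\Pi_L$. Choose $\Lambda$ valid for all components of $\phi$. Take $\xi_L$ from Lemma \ref{fine}, with $m_L=L+b$ and $r_L=\Lambda^{-5\ell}$. Lemma \ref{key}, applied to each component, gives
\begin{equation}\label{joint}
H(\xi_L\vee\Sigma_L)\le L\,h_\mu(f)+o(L).
\end{equation}

Next we subtract the entropy that the observable does not see. Let $\beta$ be any finite Borel partition of $K$. For $k<L$ the partition $f^k\xi_L$ has diameter at most $r_L$, so (D) gives
\[
H(\beta_0^{L-1}\,|\,\xi_L)\le\sum_{k<L}H(\beta\,|\,f^k\xi_L)=o(L).
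\]
Since $\Sigma_L$ is $\cA$-measurable,
\[
H(\xi_L\,|\,\Sigma_L)\ge H(\xi_L\,|\,\cA)\ge H(\beta_0^{L-1}\,|\,\cA)-o(L).
\]
Divide by $L$, let $L\to\infty$, and take the supremum over $\beta$. By (\ref{ar}),
\[
\liminf_{L\to\infty}\frac1LH(\xi_L\,|\,\Sigma_L)\ge h_\mu(f)-h(\cA).
\]
Now (b) follows from (\ref{joint}) and the identity $H(\Sigma_L)=H(\xi_L\vee\Sigma_L)-H(\xi_L\,|\,\Sigma_L)$.
\end{proof}

\begin{cor}\label{full}
Suppose that, within some set of full measure, each signal comes from at most countably many states. Then $h^{*\BKP}=\tau h_\mu(\Phi^1)$. In particular, this always holds when $\phi$ is the full coordinate vector.
\end{cor}

\begin{proof}
Almost all conditional measures of $\mu$ given $\cS$ are purely atomic. For a purely atomic measure, $\beta_0^{L-1}$ has entropy $o(L)$, since finitely many atoms carry all but an arbitrarily small mass. By dominated convergence, $H(\beta_0^{L-1}\,|\,\cS)=o(L)$ for every finite $\beta$. Hence (\ref{ar}) gives $h(\cS)=h_\mu(f)=\tau h_\mu(\Phi^1)$.
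\end{proof}

\section{On the order of the two limits}

Theorem \ref{main} says that the limits in (\ref{akk}) commute for analytic flows. Neither word can be dropped. Recall that $H(\Pi_L)\le\log L!\le L\log L$ for every scalar observable. Let $\T=\R/\Z$.

\begin{thm}\label{counter}
Let $\gamma(L)>0$ satisfy $\gamma(L)=o(L\log L)$.

(a) For every irrational $\theta$, the flow $\Phi^t(x,y)=(x+\theta t,\,y+t)$ on $\T^2$, with Lebesgue measure and $\tau=1$, has a scalar $C^\infty$ observable for which $\limsup H(\Pi_L)/\gamma(L)=\infty$.

(b) There are a volume-preserving real-analytic diffeomorphism $f$ of $\T^4$ with zero topological entropy, and an ergodic $f$-invariant measure $\mu$, such that $\limsup H(\Pi_L)/\gamma(L)=\infty$ for the observable $\sin2\pi y$, where $y$ is the last coordinate.
\end{thm}

In both cases $h^*=0$ by (\ref{lower}). Taking $\gamma(L)=L$, we see that the unquantized upper rate can be infinite. The proof is in Appendix C.

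Part (a) is simple. As in the explicit interval maps of \cite{MS}, it places ever longer random patterns on ever smaller invariant sets of the sampled map. Part (b) shows that analyticity alone does not justify the exchange of limits, whereas the counterexamples in \cite{MS} are at most continuous. Its map is a limit of periodic maps, in the manner of Anosov and Katok \cite{AK}.

\section{Examples and discussion}

Consider the Lorenz equations
\[
\dot x=\sigma(y-x),\qquad \dot y=\rho x-y-xz,\qquad \dot z=xy-\beta z,
\]
with $\sigma,\beta>0$, observed through $x$. The signal determines $y=x+\dot x/\sigma$ and $xz=\rho x-y-\dot y$. If it is not identically zero, it therefore determines the state. If it is identically zero, then $y\equiv0$ and $\dot z=-\beta z$, and boundedness for all real times forces $z\equiv0$. So Corollary \ref{full} applies. For all such parameters, every compactly supported invariant measure and every $\tau$, the permutation entropy rate of the samples $x(k\tau)$ equals $\tau h_\mu(\Phi^1)$.

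The same conclusion holds for the R\"ossler equations observed through $y$, since $\dot y=x+ay$ and $\dot x=-y-z$ recover the other two coordinates. It also holds for analytic mechanical systems $\ddot q=-\nabla V(q)$ observed through the positions.

In \cite{AKK} vectors are ordered lexicographically. The resulting permutation is a function of $\Sigma_L$, and it sorts the leading component. Its entropy rate is thus $\tau h_\mu(\Phi^1)$ whenever the leading component alone satisfies the hypothesis of Corollary \ref{full}.

Analyticity entered Theorems \ref{sampling} and \ref{main} only through Lemma \ref{ode}. Both theorems therefore hold for a $C^\infty$ field and a scalar $C^\infty$ observable if, for some $N$, the map $J$ embeds a neighborhood of $K$. Indeed, $\mathcal L^N\phi=F\circ J$ on $K$ for a smooth function $F$ on $\R^N$, and we may take
\[
a_j(x,y)=\int_0^1\partial_jF\bigl(sJ(x)+(1-s)J(y)\bigr)\,ds .
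\]

Some questions remain. We obtain no rate of convergence, because Lemma \ref{fine} gives none. Theorem \ref{main} concerns equally spaced samples and does not cover Poincar\'e sections. Finally, our proof of Theorem \ref{counter}(b) uses singular measures and controls only the upper limit. It does not decide whether the equality holds for analytic maps with an absolutely continuous invariant measure, or whether the lower limit can exceed the metric entropy of an analytic map.

\appendix

\section{Differences of analytic signals}

\begin{proof}[Proof of Lemma \ref{ode}]
On $U\times U$ put $G_j(x,y)=\mathcal L^j\phi(x)-\mathcal L^j\phi(y)$. Differentiation along the analytic field $(v(x),v(y))$ sends $G_j$ to $G_{j+1}$.

The ring of analytic germs at a point is Noetherian. So each point of $K\times K$ has a neighborhood $O$ and an index $n\ge1$ such that $G_n$ lies in the ideal generated by $G_0,\dots,G_{n-1}$ in the ring of analytic functions on $O$. By the Leibniz rule this ideal is closed under our differentiation. It therefore contains every $G_j$.

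Cover $K\times K$ by finitely many such neighborhoods, and let $N$ be at least as large as all their indices. A smooth partition of unity gives $G_N=\sum_{j<N}a_jG_j$ near $K\times K$, with smooth $a_j$. These are Lipschitz on $K\times K$. Since $D^{(j)}(t)=G_j(\Phi^tx,\Phi^ty)$, this is (\ref{linode}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
Let
\[
w(t)=J(\Phi^tx)-J(\Phi^ty)=\bigl(D(t),\dots,D^{(N-1)}(t)\bigr).
\]
By (\ref{linode}), $|\dot w|\le C_1|w|$ with $C_1$ independent of $x,y$. If $w(0)=0$, then $w\equiv0$. Otherwise divide $D$ and $w$ by $|w(0)|$, so that $|w(0)|=1$. There is $s_0>0$, depending only on $C_1$, such that $|w(t)-w(0)|\le1/2$ on $[0,s_0]$. Hence, for some $j<N$,
\[
|D^{(j)}|\ge\tfrac12\quad\text{and}\quad|w|\le\tfrac32\qquad\text{on }[0,s_0].
\]
By Rolle's theorem $D$ has at most $j$ zeros there. This proves (i).

For (ii) we use the classical sublevel estimate of van der Corput type. Suppose that the set
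\[
S=\{t\in[0,s_0]:|D(t)|<\varepsilon|w(t)|\}
\]
has Lebesgue measure $\lambda>0$. Choosing points one at a time, we find $j+1$ points of $S$ at mutual distances at least $\lambda/(2N)$. The divided difference of $D$ at these points equals $D^{(j)}(t)/j!$ for some $t\in[0,s_0]$. Therefore
\[
\frac1{2\,j!}\le(j+1)\,\frac{3\varepsilon}2\Bigl(\frac{2N}{\lambda}\Bigr)^j .
\]
As $\varepsilon<1/3$, this excludes $j=0$. It gives $\lambda\le C_2\varepsilon^{1/N}$, with $C_2$ depending only on $N$. When $w\equiv0$ the set $S$ is empty.

Let $E$ be the event in (ii). Since $f^k$ commutes with the flow, $\{t\in[0,s_0]:\Phi^tx\in E\}$ is the set $S$ of the pair $(f^kx,x)$. Invariance of $\mu$ and Fubini's theorem give
\[
\mu(E)=\frac1{s_0}\int\operatorname{Leb}\{t\in[0,s_0]:\Phi^tx\in E\}\,d\mu(x)\le\frac{C_2}{s_0}\,\varepsilon^{1/N}. \qedhere
\]
\end{proof}

\section{Fine partitions and close returns}

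Let $B_m(x,r)$ be the closed $d_m$-ball. The theorem of Ben Ovadia and Rodriguez Hertz \cite{BR} reads as follows. \emph{If $f$ is a $C^{1+\alpha}$ diffeomorphism of a closed manifold of dimension at least two, and $\mu$ is any invariant Borel probability, then}
\begin{equation}\label{neutral}
\lim_{\delta\to0}\ \limsup_{m\to\infty}\ -\frac1m\log\mu\bigl(B_m(x,e^{-\delta m})\bigr)=h^{\mathrm{BK}}_\mu(x)\qquad\mu\text{-a.e.}
\end{equation}
Here $h_\mu^{\mathrm{BK}}$ is the Brin--Katok local entropy \cite{BK}, whose integral is $h_\mu(f)$. To apply this to our $f$, multiply $v$ by a smooth cutoff equal to $1$ near $K$ and regard it as a field on a large flat torus. If $d=1$, add a dummy coordinate.

\begin{proof}[Proof of Lemma \ref{fine}]
Write $m=m_L$ and $\rho=r_L/4$, and put
\[
g_L(x)=-\frac1m\log\mu(B_m(x,\rho)).
\]
For each $\delta>0$ we have $\rho\ge e^{-\delta m}$ for large $L$. So (\ref{neutral}) gives $\limsup g_L\le h_\mu^{\mathrm{BK}}$ almost everywhere.

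Since $f$ is Lipschitz on $K$, there is $C_0$ such that $K$ splits into at most $e^{C_0m}$ cells of $d_m$-diameter at most $\rho$. If $g_L(x)>t$, the cell of $x$ has measure less than $e^{-tm}$. Thus $\mu\{g_L>t\}\le e^{(C_0-t)m}$, and $\int(g_L-C_0)^+d\mu\le1/m$. The reverse Fatou lemma, applied to $\min(g_L,C_0)$, now yields
\begin{equation}\label{fatou}
\limsup_{L\to\infty}\int g_L\,d\mu\le h_\mu(f).
\end{equation}

We build $\xi_L$ greedily. Let $K_1=K$. While $K_i$ is nonempty, choose $c_i\in K_i$ such that
\[
p_i:=\mu(B_m(c_i,\rho))\ge\tfrac12\sup_{x\in K_i}\mu(B_m(x,\rho)).
\]
Let $A_i=K_i\cap B_m(c_i,2\rho)$ and $K_{i+1}=K_i\setminus A_i$. The centers are more than $2\rho$ apart. So the process stops, and the balls $B_m(c_i,\rho)$ are disjoint, which gives $\sum p_i\le1$. The sets $A_i$ form a partition $\xi_L$ of $d_m$-diameter at most $r_L$. By Gibbs' inequality,
\[
H(\xi_L)\le-\sum_i\mu(A_i)\log p_i\le\log2+m\int g_L\,d\mu .
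\]
Together with (\ref{fatou}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $L$ be large, and put $r=\Lambda^{-5\ell}$, $x_i=f^ix$ and
\[
w(i,k)=Z_{i+k}-Z_i\qquad(i,k\ge0).
\]
By (\ref{cocycle}), $w(i+1,k)=M(x_{i+k},x_i)\,w(i,k)$. Let $a(i)=\ell\lfloor i/\ell\rfloor$. Then (\ref{lambda}) gives
\begin{equation}\label{compare}
\Lambda^{-\ell}|w(a(i),k)|\le|w(i,k)|\le\Lambda^{\ell}|w(a(i),k)| .
\end{equation}

\emph{Step 1: a short list of differences.} Call the multiples of $\ell$ in $[0,L+b)$ \emph{checkpoints}. Cover the lags $0\le k<L$ by the windows
\[
W_j=\{jb,\dots,jb+b-1\},\qquad0\le j<L/b .
\]
For each checkpoint $a$ and each $j$, let $\kappa(a,j)$ be the least $k\in W_j$ that minimizes $|w(a,k)|$. The random array $\kappa$ has $O(L^{5/6})$ entries, each with $b$ possible values. So
\begin{equation}\label{kappa}
H(\kappa)=O(L^{5/6}\log L).
\end{equation}
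Call $(a,k)$ \emph{listed} if $a$ is a checkpoint and either $k<b$ or $k=\kappa(a,j)$ for some $j$. The vectors $w(a,k)$ of the listed pairs together form a vector $u\in\R^T$, with $T=O(L^{5/6})$.

\emph{Step 2: propagation.} Fix a point $\bar x$ in each atom of $\xi$. For $x$ in that atom, $|x_i-\bar x_i|\le r$ when $0\le i<L+b$. Suppose that $i+k<L+b$ and that $(a,k)$ is listed, where $a=a(i)$. Define
\[
\bar w(i,k)=M(\bar x_{i-1+k},\bar x_{i-1})\cdots M(\bar x_{a+k},\bar x_a)\,w(a,k),
\]
an empty product being the identity. The same formula with $x$ in place of $\bar x$ gives $w(i,k)$. The two products have fewer than $\ell$ factors, so by (\ref{lambda}) they differ in norm by at most $\ell\Lambda^\ell r$. With (\ref{compare}), this gives
\begin{equation}\label{error}
|\bar w(i,k)-w(i,k)|\le\ell\Lambda^{2\ell}r\,|w(i,k)| .
\end{equation}

\emph{Step 3: all other differences.} We split a lag into a long and a short part, as in the baby-step giant-step method. Let $0\le i<i+k<L$ and $k\in W_j$. Put
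\[
k_*=\kappa(a(i),j),\qquad i'=i+\min(k,k_*),\qquad k'=|k-k_*|<b .
\]
Then
\begin{equation}\label{split}
w(i,k)=w(i,k_*)\pm w(i',k'),
\end{equation}
with the plus sign if $k\ge k_*$. Both $i+k_*$ and $i'+k'$ are less than $L+b$, and both $(a(i),k_*)$ and $(a(i'),k')$ are listed. So Step 2 applies to the two terms.

The choice of $k_*$ limits the cancellation in (\ref{split}). By (\ref{compare}) and minimality,
\[
|w(i,k_*)|\le\Lambda^\ell|w(a(i),k_*)|\le\Lambda^\ell|w(a(i),k)|\le\Lambda^{2\ell}|w(i,k)| .
\]
Consequently $|w(i',k')|\le(1+\Lambda^{2\ell})|w(i,k)|$. Let $F_{ik}$ be the first coordinate of $\bar w(i,k_*)\pm\bar w(i',k')$, with the same sign as in (\ref{split}). Then (\ref{error}) yields
\begin{equation}\label{relative}
|F_{ik}-(X_{i+k}-X_i)|\le3\ell\Lambda^{4\ell}r\,|w(i,k)|=3\ell\Lambda^{-\ell}\,|w(i,k)| .
\end{equation}
Once the atom of $\xi$ and the array $\kappa$ are fixed, each $F_{ik}$ is a fixed linear form in $u$.

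\emph{Step 4: the signs are correct.} Let $\Omega_L$ be the event that
\[
|X_j-X_i|\ge L^{-4N}|Z_j-Z_i|\qquad\text{for all }0\le i<j<L .
\]
By Lemma \ref{small}(ii) and stationarity, its complement has measure at most $CL^{-2}$. For large $L$ we have $3\ell\Lambda^{-\ell}<L^{-4N}$. So on $\Omega_L$, (\ref{relative}) gives
\[
\operatorname{sign}F_{ik}=\operatorname{sign}(X_{i+k}-X_i).
\]
This includes the case $w(i,k)=0$, in which both numbers vanish.

\emph{Step 5: counting.} Let $s(P,T)$ be the largest number of sign vectors, zeros included, of $P$ linear forms on $\R^T$. A further form splits a sign cell into at most three parts. The cells are convex, so it can split only those that meet its kernel. Hence
\[
s(P,T)\le s(P-1,T)+2s(P-1,T-1),
\]
and induction gives $s(P,T)\le(2P+1)^T$.

Given $\xi$ and $\kappa$, the array $\Sigma_L$ thus takes at most $(2L^2+1)^T$ values on $\Omega_L$. Off $\Omega_L$ it takes at most $3^{L^2}$ values. Conditioning on $\kappa$ and on the indicator of $\Omega_L$, we obtain
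\[
H(\Sigma_L\,|\,\xi)\le H(\kappa)+\log2+T\log(2L^2+1)+CL^{-2}\cdot L^2\log3 .
\]
By (\ref{kappa}), this is $O(L^{5/6}\log L)$.
\end{proof}

\section{Smooth observables and analytic maps}

Write $\lambda$ for Lebesgue measure on $\T$. All trigonometric polynomials below are real. We need two preliminary facts. The first follows from the concavity of entropy.

\medskip
(E) \emph{If each of the $m!$ strict orderings of some fixed $m$ variables among $X_0,\dots,X_{L-1}$ has probability at least $\eta/m!$, then $H(\Pi_L)\ge\eta\log m!$.}

\begin{lem}\label{tower}
For every irrational $\theta$ and every $m\ge2$, there is a trigonometric polynomial $P$ such that each strict ordering of
\[
P(x),\ P(x+\theta),\ \dots,\ P(x+(m-1)\theta)
\]
occurs on a set of measure greater than $1/(3\,m!)$.
\end{lem}

\begin{proof}
Take a Rokhlin tower of height $4m$ and measure greater than $2/3$ for the rotation by $\theta$. Cut it into $(4m)!$ columns of equal measure, one for each permutation of $1,\dots,4m$. Define $P_0$ on the levels of each column by its permutation, and put $P_0=0$ off the tower. The lowest $3m$ levels have measure greater than $1/2$, and from them all strict orderings are equally likely. So each ordering has measure greater than $1/(2\,m!)$ for $P_0$. Any $P$ close enough to $P_0$ in measure will do.
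\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(a)]
For $k\ge1$, let $\chi_k\ge0$ be a smooth function on $\T$ that is positive exactly on $I_k=(2^{-k},2^{1-k})$. Choose $m_k\ge k+1$ with $\frac13\,2^{-k}\log m_k!>k\gamma(m_k)$, and let $P_k$ be given by Lemma \ref{tower} for $m=m_k$. If the numbers $\delta_k>0$ decrease fast enough, then
\[
\phi(x,y)=\sum_k\delta_k\chi_k(y)P_k(x)
\]
is $C^\infty$. For $y\in I_k$, the samples are ordered like the numbers $P_k(x+j\theta)$. By (E), $H(\Pi_{m_k})>k\gamma(m_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(b)]
We use the Baire category form of the Anosov--Katok method, due to Fathi and Herman \cite{FH}, but vary the measure together with the map.

Write points of $\T^4$ as $(z,x,y)$, with $z=(z_1,z_2)\in\T^2$. Let $\mathcal G$ be the group of holomorphic automorphisms of $(\mathbb C/\Z)^4$ that map $\T^4$ onto itself. With locally uniform convergence of maps and their inverses, it is a completely metrizable topological group. Probability measures on $\T^4$ carry the weak topology.

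A \emph{model} is a pair
\[
f=\Psi R_{a,b,c}\Psi^{-1},\qquad \mu=\Psi_*(\nu_a\times\lambda\times\lambda),
\]
built as follows.
\begin{itemize}
\item $R_{a,b,c}$ is the translation by $(a,0,b,c)$, with $a$ rational and $b,c$ real.
\item $\nu_a$ is the uniform measure on the finite group $\{(ja,0):j\in\Z\}\subset\T^2$.
\item $\Psi(z,x,y)=(g(z),\,x,\,y+u(z,x))$.
\item $g$ is a finite composition of shears $(z_1+P(z_2),z_2)$ and $(z_1,z_2+P(z_1))$, with trigonometric polynomials $P$.
\item $u$ is holomorphic on $(\mathbb C/\Z)^3$ and real on $\T^3$.
\end{itemize}
Note that $\mu=g_*\nu_a\times\lambda\times\lambda$ does not depend on $u$, $b$ or $c$. Let $\mathcal X$ be the closure of the set of models. It is a Baire space. For each $(f,\mu)\in\mathcal X$, the map $f$ is an analytic diffeomorphism of $\T^4$ that preserves both volume and $\mu$. We show that a generic pair has the required properties.

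\emph{Step 1: periodic models are dense.} Call a model \emph{periodic} if $Qb$ and $Qc$ are integers, where $Q$ is the order of $a$ in $\T$. Then $f^Q$ is the identity.

Start from any model, with $a=n/q$ in lowest terms. Move $b$ and $c$ slightly, to rationals with a common denominator $r$. Take a trigonometric polynomial $P$ of period $1/q$ that is close in $L^1$ to $s\mapsto s-\lfloor qs\rfloor/q$. For small $\eta>0$ put $g_1=g_3\circ g_2$, where
\[
g_2(z)=\bigl(z_1,\;z_2+\eta P(z_1)\bigr),\qquad
g_3(z)=\Bigl(z_1-\frac{\sin2\pi z_2}{2\pi\eta},\;z_2\Bigr).
\]
As $\eta\to0$, $g_1(s,0)\to(s-P(s),0)$ uniformly in $s$. So we can make $(g_1)_*(\lambda\times\delta_0)$ as close to $\nu_a$ as we wish.

Since $g_1$ commutes with translation by $(a,0)$, replacing $\Psi$ by $\Psi\circ(g_1\times\mathrm{id})$ does not change $f$. The new $\Psi$ has the required form. Keeping it fixed, replace $a$ by
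\[
a'=a+\frac1{kq^2r},
\]
which has order $kq^2r$. The resulting model is periodic. As $k\to\infty$, its map tends to $f$ and $\nu_{a'}\to\lambda\times\delta_0$. For large $k$, its measure is therefore close to $\mu$.

\emph{Step 2: zero entropy is generic.} For each $k$, consider the pairs for which some positive iterate of $f$ is uniformly within less than $1/k$ of the identity on $\T^4$. They form an open set, which is dense by Step 1. So for a generic pair, $f^{Q_k}\to\mathrm{id}$ uniformly for some integers $Q_k\ge1$. For any invariant measure $\nu$ and finite partition $\beta$,
\[
h_\nu(f,\beta)\le H_\nu(\beta\,|\,f^{-Q_k}\beta)\to0 .
\]
By the variational principle, $f$ has zero topological entropy.

\emph{Step 3: ergodicity is generic.} The measure $\mu$ is ergodic if and only if
\[
\inf_{n\ge1}\int\Bigl|\frac1n\sum_{j<n}\psi\circ f^j-\int\psi\,d\mu\Bigr|^2d\mu=0
\]
for all $\psi$ in a countable dense subset of $C(\T^4)$. Each integral is continuous in $(f,\mu)$, so ergodicity is a $G_\delta$ condition. It holds for every model in which $1,b,c$ are rationally independent, and these models are dense.

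\emph{Step 4: large permutation entropy is generic.} Let $X_j$ be the samples of $\sin2\pi y$. Let $\mathcal U_k$ be the set of pairs for which there are $Q\ge1$ and $m\ge k$ such that
\begin{equation}\label{large}
\frac{\log m!}{10Q}>k\gamma(mQ)
\end{equation}
and each strict ordering of $X_0,X_Q,\dots,X_{(m-1)Q}$ has probability greater than $1/(10Q\,m!)$. The joint law of these variables depends continuously on $(f,\mu)$, and strict orderings are open sets. So $\mathcal U_k$ is open. On it, (E) gives $H(\Pi_{mQ})>k\gamma(mQ)$.

To prove that $\mathcal U_k$ is dense, take a periodic model, with $a$ of order $Q$. Put
\[
\chi(s)=\frac1Q\sum_{i=0}^{Q-1}\cos2\pi is,\qquad
\bar u(z,x)=\sum_{j=0}^{Q-1}\chi(z_1-ja)\,u(0,\,x-jb).
\]
Then $\chi(0)=1$, and $\chi(ja)=0$ when $Q$ does not divide $j$. Hence $\bar u(0,x)=u(0,x)$. Also, $\bar u$ is invariant under translation of $(z_1,x)$ by $(a,b)$. The shear $(z,x,y)\mapsto(z,x,y-\bar u(z,x))$ thus commutes with $R_{a,b,c}$, and replacing $u$ by $u-\bar u$ changes neither $f$ nor $\mu$. So we may assume that $u(0,x)=0$ for all $x$.

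We now make two arbitrarily small changes. First, move $b$ to a nearby irrational number and put $\theta=Qb$. Choose $m\ge\max(k,2)$ satisfying (\ref{large}), which is possible because $Q$ is fixed and $\gamma(L)=o(L\log L)$. Let $P$ be given by Lemma \ref{tower}. Second, replace $u$ by $u+\delta P(x)$, where $\delta>0$ is as small as needed and $\delta\max|P|<1/20$.

For the new model, $Qa$ and $Qc$ are still integers. So the orbit starting at $\Psi(0,x,y)$ has
\[
X_{jQ}=\sin2\pi\bigl(y+\delta P(x+j\theta)\bigr).
\]
If $|y|<1/5$, these samples are ordered like the numbers $P(x+j\theta)$, because $\sin2\pi y$ increases on $(-1/4,1/4)$. The point $z=0$ has $\nu_a$-measure $1/Q$. Each strict ordering therefore has probability at least
\[
\frac1Q\cdot\frac25\cdot\frac1{3\,m!}>\frac1{10Q\,m!}.
\]
The new model lies in $\mathcal U_k$, so $\mathcal U_k$ is dense.

By Baire's theorem, some pair has the generic properties of Steps 2 and 3 and belongs to every $\mathcal U_k$. This pair proves (b).
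\end{proof}

\end{document}
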